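\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Lattice Orientations of Graph Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant and Sack asked which families of graph associahedra have $1$-skeletons that can be oriented as lattices, and they proposed chordal graphs as a candidate. We study this question for arbitrary orientations in which faces are intervals, without fixing a realization. Our main result is a rigidity theorem: in any lattice orientation of the associahedron of the cone over many copies of a graph $H$, all but boundedly many copies are oriented by a linear order on the vertices of $H$. Hence, for every class of graphs closed under disjoint unions and cones, lattice orientations exist throughout the class if and only if they can be found among the posets of Barnard and McConville. We deduce that some chordal graphs, some cographs, and almost all graphs have associahedra with no lattice orientation at all. The key step is a Ramsey theorem that finds the weak order inside every lattice orientation of a large permutohedron. In the opposite direction, we show that the ornamentation lattice of a directed tree with five vertices does not come from any polytope, disproving a conjecture of Abram, Bastidas, G\'elinas, Pilaud, and Sack.
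\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \dfn{lattice orientation} of a polytope is an orientation of its $1$-skeleton that is the Hasse diagram of a lattice in which the vertex set of every face is an interval. The standard examples are the weak order on the permutohedron and the Tamari lattice on the associahedron.

Let $G$ be a connected graph. A \dfn{tube} of $G$ is a nonempty vertex set inducing a connected subgraph. An \dfn{elimination tree} of $G$ is obtained by choosing a vertex $v$ as the root and hanging below it an elimination tree of each component of $G-v$. Elimination trees are the vertices of a simple polytope $\K(G)$, the \dfn{graph associahedron} of $G$ \cite{CD,Postnikov}. Its edges are the \dfn{rotations}, each of which lifts a vertex $v$ above its parent $u$. Given a linear order $<$ on the vertices of $G$, we may direct this rotation upward whenever $u<v$. We call the orientations obtained in this way \dfn{linear}. They are the orientations that linear functionals induce on Postnikov's realization of $\K(G)$, and they define the posets of maximal tubings studied by Barnard and McConville \cite{BM}.

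Linear orientations are sometimes lattice orientations and sometimes not. Barnard and McConville \cite{BM} proved that their faces are always intervals, found labelings that do not give lattices, and showed that \emph{right-filled} labelings do give lattices. Every interval graph has a right-filled labeling, obtained by sorting the intervals by their right endpoints. Defant and Sack \cite{DS} answered a question of Laplante-Anfossi \cite{LA} by proving the lattice property for operahedra, which are the associahedra of line graphs of trees. Cycles were treated in \cite{Cycle}, and several families of hypergraphic polytopes were treated in \cite{ABGPS,BP,GY}.

All of these results concern one fixed realization. The problem posed at the end of \cite{DS} is broader: which graph associahedra and poset associahedra can be oriented as lattices in some natural way? Block graphs and chordal graphs are suggested there as families to examine. The failure of every linear orientation does not settle such a question, because lattice orientations need not be linear. For instance, the type~$B$ Cambrian lattices \cite{Reading} orient cyclohedra so that some hexagons have sides of lengths $2$ and $4$, which never happens in a linear orientation.

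Our main theorem says that this extra freedom cannot be used in many places at once. Let $\Cone(nH)$ be the graph formed by $n$ disjoint copies of $H$ and one more vertex, the \dfn{apex}, that is adjacent to all the others. Each copy of $H$ is a tube, so it inherits a lattice orientation of $\K(H)$ from any lattice orientation of $\K(\Cone(nH))$; see \cref{sec:preliminaries}.

\begin{theorem}\label{thm:main}
For every connected graph $H$, there is an integer $N(H)$ with the following property. For every $n$ and every lattice orientation of $\K(\Cone(nH))$, all but at most $N(H)$ of the copies of $H$ inherit a linear orientation.
\end{theorem}

Many classical families are closed under disjoint unions and under adding an apex. Among them are the chordal, strongly chordal, interval, comparability, permutation, and perfect graphs, as well as the cographs. For each such family, \cref{thm:main} reduces the problem of Defant and Sack to the linear case.

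\begin{corollary}\label{cor:classes}
Let $\mathcal C$ be a class of graphs that is closed under disjoint unions and under adding an apex. The following are equivalent.
\begin{enumerate}[label={\upshape(\Roman*)}]
\item For every connected $G\in\mathcal C$, the polytope $\K(G)$ has a lattice orientation.
\item For every connected $G\in\mathcal C$, the polytope $\K(G)$ has a linear lattice orientation.
\end{enumerate}
\end{corollary}

These conditions hold for interval graphs by \cite{BM}. The next result shows that they fail for chordal graphs. As far as we know, it gives the first graph associahedra that have no lattice orientation.

\begin{theorem}\label{thm:chordal}
There exist a connected chordal graph and a connected cograph whose associahedra have no lattice orientation. Moreover, the proportion of connected graphs $G$ on $\{1,\ldots,n\}$ for which $\K(G)$ has a lattice orientation tends to $0$ as $n\to\infty$.
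\end{theorem}

The heart of the proof of \cref{thm:main} is a statement about permutohedra, which are the associahedra of complete graphs. In its simplest form, it says that the weak order is unavoidable.

\begin{theorem}\label{thm:weak}
For every $t$, there is an integer $N$ such that every lattice orientation of the permutohedron on $N$ letters has a face whose vertices form a copy of the weak order on $\mathfrak S_t$.
\end{theorem}

For Galashin's poset associahedra \cite{Galashin}, there is a much more elementary obstruction. A \dfn{crown} in a poset consists of distinct elements $a_1,\ldots,a_k,b_1,\ldots,b_k$, with $k\geq3$, among which the only relations are $a_i<b_i$ and $a_i<b_{i+1}$ (indices modulo $k$).

\begin{proposition}\label{prop:crown}
If a connected poset contains a crown, then its poset associahedron has no lattice orientation.
\end{proposition}

One can also start from a lattice and look for a polytope. Defant and Sack introduced \emph{ornamentation lattices} of rooted trees as a tool for studying operahedra. Abram, Bastidas, G\'elinas, Pilaud, and Sack \cite{ABGPS} defined an ornamentation lattice $\OO(D)$ for every directed graph $D$ (see \cref{sec:ornamentation}). They conjectured that $\OO(D)$ is always the transitive closure of the graph of a polytope oriented by a linear functional, and they proved this for a class of directed trees that includes the rooted trees. The conjecture allows polytopes of any dimension and edges that are not cover relations. Nevertheless, it fails for the smallest tree outside their class.

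\begin{theorem}\label{thm:ornamentation}
Let $\mathsf X$ be the directed tree with edges $1\to3$, $2\to3$, $3\to4$, and $3\to5$. The lattice $\OO(\mathsf X)$ is not isomorphic to the transitive closure of the graph of a polytope oriented by a linear functional.
\end{theorem}

\begin{remark}
Hersh \cite{Hersh} conjectured that faces are automatically intervals whenever a linear functional orients the graph of a simple polytope as the Hasse diagram of a lattice. A proof appears in the recent preprint \cite[Theorem~21.1]{Traces}. With that result, \cref{thm:chordal} and Proposition~\ref{prop:crown} rule out every linear functional on every realization of the polytopes in question. Our proofs do not depend on it.
\end{remark}

\cref{sec:preliminaries} recalls the faces of graph associahedra and encodes a lattice orientation by one relation on each tube. \cref{sec:local} derives rules that these relations obey. We prove \cref{thm:weak} in \cref{sec:weak}, and we prove \cref{thm:main,thm:chordal} in \cref{sec:cones}. \cref{sec:crowns,sec:ornamentation} contain the proofs of Proposition~\ref{prop:crown} and \cref{thm:ornamentation} and can be read independently of the rest. \cref{sec:future} lists what remains open.

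\section{Preliminaries}\label{sec:preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $D+x=D\c\cup\{x\}$ for a set $D$ and an element $x$. For an element $x$ of a poset, $\Delta(x)$ and $\nabla(x)$ denote the sets of elements weakly below and weakly above $x$.

Suppose a polytope is given a lattice orientation. Each face is an interval, so it inherits a lattice orientation. Each $2$-face consists of two directed paths, called its \dfn{sides}, from a source to a sink, and each side has at least two edges. In particular, opposite edges of a square point the same way. The sink of a $2$-face is the join of the two vertices that cover its source. Therefore:
\begin{equation}\label{eq:polygon}
\parbox{0.85\linewidth}{if both out-neighbors of the source in a $2$-face lie in $\Delta(m)$, then so does the whole face.}
\end{equation}

Let $G$ be a connected graph. The vertex sets of the subtrees of an elimination tree are tubes, and a face of $\K(G)$ is specified by prescribing some of these tubes. We use the following standard description of faces \cite{BM,CD}. Let $S$ be a tube, and let $\emptyset\neq A\subseteq S$. Let $G[S;A]$ be the graph on $A$ in which two vertices are adjacent if they are joined by a path in $S$ with no interior vertex in $A$. Consider the elimination trees in which $S$ and all components of $S\setminus A$ are vertex sets of subtrees. If we fix the part outside $S$ and the subtrees on the components of $S\setminus A$, then we obtain a face isomorphic to $\K(G[S;A])$. Under this isomorphism, a tube $B$ of $G[S;A]$ corresponds to the component of $S\setminus(A\setminus B)$ that contains $B$.

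Let $u,v$ be distinct vertices of a tube $S$. An \dfn{$(S,u,v)$-edge} is a rotation that exchanges $u$ and $v$ as the root of a subtree with vertex set $S$. Prescribing $S$ and the components of $S\setminus\{u,v\}$ gives a face that is the product of a segment with another polytope, and the $(S,u,v)$-edges are the copies of this segment. Any two of them are linked by a sequence of squares, so in a lattice orientation they all point the same way. We write
\[u<_Sv\]
if they point from the tree in which $u$ is the root of $S$ to the tree in which $v$ is the root of $S$.

The relations $<_S$ determine the orientation. The orientation is linear if and only if they are all restrictions of one linear order. For a tube $S$, the relations $<_B$ with $B\subseteq S$ describe a face isomorphic to $\K(G[S;S])$; this is the orientation that $S$ \dfn{inherits}.

For a set $D$ of vertices, we write $y<^Dz$ if $y$ and $z$ lie in the same component $S$ of $G-D$ and $y<_Sz$. We abbreviate $<^{\emptyset}$, $<^{\{a\}}$, and $<^{\{a,c\}}$ to $<$, $<^a$, and $<^{ac}$. Reversing a lattice orientation reverses all of these relations, so every statement about them has a \dfn{mirror image}.

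\section{Local Rules}\label{sec:local}

Fix a lattice orientation of $\K(G)$. An elimination tree that is a path will be written as a word, beginning with the root.

\begin{lemma}\label{lem:three}
For every tube $S$, the relation $<_S$ is a linear order. Moreover, suppose $a<b<c$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $a$ and $c$ lie in the same component of $G-b$, then $a<^bc$.
\item If $b$ and $c$ lie in different components of $G-a$, then $a<^cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
By passing to a face $\K(G[S;A])$ with $|A|=3$, we may assume $G$ has three vertices. Then $\K(G)$ is a polygon. The trees with a given root $x$ form a face $R_x$, which is a vertex or an edge. These three faces are joined cyclically by three edges that change the root.

If the three root-changing edges pointed the same way around the polygon, then they would lie on one side. The other side would then contain two consecutive edges that preserve the root, which is impossible. This proves that $<$ is transitive.

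Now let $a<b<c$. The edges from $R_a$ to $R_b$ and from $R_b$ to $R_c$ lie on one side, and the edge from $R_a$ to $R_c$ lies on the other. If $R_b$ is an edge, then it belongs to the first side, so it points from $bac$ to $bca$. This is (i). If $R_a$ is a vertex, then the second side can have two edges only by containing $R_c$, which must then point from $cab$ to $cba$. This is (ii).
\end{proof}

It follows that the root weakly increases, with respect to $<$, along every directed path. The next lemma is where the lattice property enters. It says that certain configurations of four vertices would produce a join that is too large. We continue to write $R_x$ for the face of trees with root $x$.

\begin{lemma}\label{lem:four}
Suppose $G$ has exactly four vertices $a<b<c<d$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Suppose $G$ is complete and $b<^ad$. Then $c<^ad$. If in addition $c<^ab$, then $d<^{ac}b$.
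\item If the components of $G-a$ are $\{c\}$ and $\{b,d\}$, then $d<^ab$.
\item Suppose $a$ is adjacent to all other vertices and the components of $G-a$ are $\{b\}$ and $\{c,d\}$. If $c<^bd$ and $b<^dc$, then $c<^ad$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_x$ be the $2$-face of trees in which $x$ is a leaf, and let $I=\Delta(\max R_c)$. Then $I$ contains $R_c$ and is closed under joins, and no tree in $I$ has root $d$. The sink of $F_c$ has root $d$, so $F_c\not\subseteq I$. By Lemma~\ref{lem:three}, we have $a<^bc$ whenever $a$ and $c$ lie in one component of $G-b$.

(i) There is a directed path $abcd\to bacd\to bcad\to cbad$, so $abcd,bacd\in I$. We claim that $R_a\not\subseteq I$. Suppose otherwise. Then $I$ contains three of the vertices $abcd,abdc,bacd,badc$ of a square. The sink of this square has root $b$, so it is either $bacd$ or the join of $abdc$ and $bacd$. Hence, $badc\in I$. Since $b<^ad$, the source of $F_c$ is $abdc$, and its out-neighbors in $F_c$ are $adbc$ and $badc$. Both are in $I$, so \eqref{eq:polygon} gives $F_c\subseteq I$. This contradiction proves the claim.

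If $d<^ac$, then $c$ is last in $<^a$, so the second letter of $\max R_a$ is $c$. There is then an edge from $\max R_a$ up to $R_c$, contradicting the claim. If $c<^ab$ and $b<^{ac}d$, then the source of $R_a$ is $acbd$. Its out-neighbors in $R_a$ are $abcd\in I$ and $acdb$, which is covered by $cadb\in I$. By \eqref{eq:polygon}, this again contradicts the claim.

(ii) Suppose $b<^ad$. The source of $F_c$ is the tree in which the root $a$ has children $b$ and $c$. One of its out-neighbors in $F_c$ is obtained by lifting $d$ above $b$; from there, lifting $c$ above $a$ moves up into $R_c$. The other is obtained by lifting $b$ above $a$; from there, lifting $c$ above $a$ and then above $b$ moves up into $R_c$. Thus, \eqref{eq:polygon} gives $F_c\subseteq I$, a contradiction.

(iii) Suppose $d<^ac$. Let $m$ be the greater of the adjacent trees $dbac$ and $dbca$. The source of $F_b$ is the tree in which the root $a$ has children $b$ and $d$. We show that both of its out-neighbors in $F_b$ lie in $\Delta(m)$.

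The first is obtained by lifting $c$ above $d$, and it is covered by $bacd\in R_b$. Since $a<^bc<^bd$, the tree $\max R_b$ begins with $bd$. It is therefore covered by a tree that begins with $db$ and hence lies in $\Delta(m)$. The second is obtained by lifting $d$ above $a$. Lemma~\ref{lem:three}(ii) gives $a<^db$, so this tree is covered by $dbac\in\Delta(m)$.

By \eqref{eq:polygon}, we have $dcab\in F_b\subseteq\Delta(m)$. A directed path from $dcab$ to $m$ stays in $R_d$, and the child of $d$ weakly increases along it with respect to $<^d$. This contradicts $b<^dc$.
\end{proof}

For a complete graph, we can apply Lemma~\ref{lem:three}(i) and Lemma~\ref{lem:four}(i) to the faces $\K(G[S;A])$, where $S$ is the complement of a set $D$. We find that each $<^D$ is a linear order on the complement of $D$ and that the following rules and their mirror images hold.
\begin{enumerate}[label={\upshape(\Alph*)}]
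\item\label{A} If $a<^Db<^Dc$, then $a<^{D+b}c$.
\item\label{B} If $a<^Db<^Dc<^Dd$ and $d<^{D+a}c$, then $d<^{D+a}b$.
\item\label{C} If $a<^Db<^Dc<^Dd$ and $c<^{D+a}b$, then $d<^{D+a}b$ or $d<^{D+a+c}b$.
\end{enumerate}

\section{Finding the Weak Order}\label{sec:weak}

This section proves the following strengthening of \cref{thm:weak}, which is the case $|V|=1$.

\begin{proposition}\label{prop:blocks}
Let $V$ be a nonempty finite set, and let $t\geq1$. There is an integer $N$ with the following property. For every lattice orientation of the permutohedron on $[N]\times V$, there exist a $t$-element set $R\subseteq[N]$, a set $D_0\subseteq([N]\setminus R)\times V$, and a linear order $\prec$ on $R\times V$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item for every $D\subseteq R\times V$, the orders $<^{D_0\cup D}$ and $\prec$ agree on $(R\times V)\setminus D$;
\item whether $(i,u)\prec(j,v)$ depends only on $u$, $v$, and the sign of $i-j$.
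\end{enumerate}
\end{proposition}

We pass to a homogeneous limit using Ramsey's theorem \cite{Ramsey}, as in the construction of order indiscernibles by Ehrenfeucht and Mostowski \cite{EM}. Homogeneity alone is not enough, since the order of two letters could still depend on how many other letters have been deleted. The main work is to remove this dependence.

A \dfn{system} assigns to each finite $D\subseteq\QQ\times V$ a linear order $<^D$ on $(\QQ\times V)\setminus D$. We require that the rules \ref{A}, \ref{B}, \ref{C} and their mirror images hold and that the assignment be invariant under the order-preserving bijections of $\QQ$. The \dfn{index} of $(i,v)$ is $i$, and the \dfn{pattern} of $D$ at $i$ is $\{v:(i,v)\in D\}$. To avoid confusion, we use the words \emph{smaller} and \emph{greater} only for the usual order on $\QQ$.

A set $X\subseteq V$ is \dfn{inert} if, whenever $D$ has pattern $X$ at $i$, the orders $<^D$ and $<^{D\setminus(\{i\}\times X)}$ agree on the elements whose index is not $i$. The empty set is always inert.

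\begin{lemma}\label{lem:runs}
Suppose $Y$ is inert in a system, and let $X=Y+v$ for some $v\in V\setminus Y$. Let $D$ be finite, and let $y,z\notin D$ be distinct. Let $I\subseteq\QQ$ be a nonempty open interval that contains no index of an element of $D\cup\{y,z\}$. Then the relative order of $y$ and $z$ in $<^{D\cup(F\times X)}$ is the same for all finite $F\subseteq I$ with $|F|\geq3$.
\end{lemma}

\begin{proof}
For finite $F\subseteq I$, we call the elements of $I\setminus F$ \emph{spacers}, and we identify a spacer $p$ with $(p,v)$. Define a linear order $\lhd^F$ on $y$, $z$, and the spacers as follows. To compare two of them, use the order indexed by $D\cup(F\times X)\cup(P\times Y)$, where $P$ is a finite set of spacers containing those being compared. Since $Y$ is inert, the result does not depend on $P$. Deleting a spacer $p$ replaces $F$ by $F+p$, so the rules \ref{A}, \ref{B}, \ref{C} and their mirror images apply to deletions of spacers. By invariance, a comparison in $\lhd^F$ depends only on the relative positions in $\QQ$ of $F$ and the spacers involved.

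In particular, the order of $y$ and $z$ depends only on $|F|$. Assume for contradiction that $|F|=m\geq3$, that $y\lhd^Fz$, and that $z\lhd^{F+x}y$ for every spacer $x$. Call a spacer \emph{left} if it precedes both $y$ and $z$ and \emph{right} if it follows both. By \ref{A}, every spacer is left or right in $\lhd^F$. The set $F$ cuts $I$ into \emph{blocks} $B_0,\ldots,B_m$, numbered in increasing order. The spacers in a block are all left or all right.

Say $x$ \emph{dislodges} $w$ if $w$ is left in $\lhd^F$ but not in $\lhd^{F+x}$, or right in $\lhd^F$ but not in $\lhd^{F+x}$. If $x\lhd^Fw$ are both left, then $x$ dislodges $w$ by \ref{B}, while $w$ does not dislodge $x$ by \ref{A}. The mirror statement holds for right spacers. Whether $x$ dislodges $w$ depends only on the block of $w$ and on whether $x$ is smaller or greater than $w$. Thus, every block is of exactly one of two kinds. It is \emph{low} if its spacers are dislodged precisely by the smaller spacers, and it is \emph{high} if they are dislodged precisely by the greater ones. Comparing two left spacers as above shows that all left blocks are of the same kind and that, if they are low, the left spacers appear in $\lhd^F$ in increasing order. Likewise, all right blocks are of the same kind, and if they are low, the right spacers appear in decreasing order.

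Counting deleted indices on either side of a spacer gives the following fact.
\begin{equation}\label{eq:shift}
\parbox{0.85\linewidth}{A spacer of $B_i$ after a smaller deletion has the same position relative to $y$ and $z$ as a spacer of $B_{i+1}$ after a greater deletion.}
\end{equation}
If $B_i$ and $B_{i+1}$ were on the same side, then they would be of the same kind, so exactly one of the two spacers in \eqref{eq:shift} would be dislodged. This is impossible, so the blocks alternate between left and right. If $B_2$ is low, then its spacers keep their side after a greater deletion, so \eqref{eq:shift} shows that $B_1$ is low. If $B_0$ is high, then \eqref{eq:shift} shows in the same way that $B_1$ is high. Hence, all blocks are of the same kind. After reversing $\QQ$ and passing to the mirror image if necessary, we may assume that all blocks are low and that $B_0$ is left.

Choose spacers $p,p'\in B_0$, $q,q'\in B_1$, $r,r'\in B_2$, and $s\in B_3$, where each primed spacer is greater than its unprimed partner. In $\lhd^F$, they appear in the order
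\[p,\ p',\ r,\ r',\ y,\ z,\ s,\ q',\ q.\]
We claim that
\begin{equation}\label{eq:after}
p\lhd^{F+q}q'\lhd^{F+q}s\lhd^{F+q}r.
\end{equation}
The pair $(p,q')$ is positioned in the same way relative to $F+q$ as relative to $F+p'$, and $p\lhd^{F+p'}q'$ by \ref{A}. The pair $(q',s)$ is positioned relative to $F+q$ as $(r,s)$ is relative to $F+r'$, and $r\lhd^{F+r'}s$ by \ref{A}. Finally, $q$ dislodges $s$, so $s$ is not right in $\lhd^{F+q}$, whereas $r$ is right in $\lhd^{F+q}$ by \eqref{eq:shift}. This proves \eqref{eq:after}.

Apply the mirror image of \ref{C} to $p\lhd^Fr\lhd^Fs\lhd^Fq$. Since $s\lhd^{F+q}r$ and $p\lhd^{F+q}s$, we obtain $s\lhd^{F+q+r}p$. On the other hand, \eqref{eq:after} and \ref{A} give $p\lhd^{F+q+q'}s$. Both $r$ and $q'$ lie between $p$ and $s$ in $\QQ$, so these two relations contradict each other.
\end{proof}

We say a second system is \dfn{derived} from a first if, for every finite $R\subseteq\QQ$, there is a finite $D_0\subseteq(\QQ\setminus R)\times V$ with the following property: for every $D\subseteq R\times V$, the order $<^D$ of the second system and the order $<^{D_0\cup D}$ of the first agree on $(R\times V)\setminus D$. Being derived is a transitive relation.

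\begin{lemma}\label{lem:derive}
From every system one can derive a system in which all subsets of $V$ are inert.
\end{lemma}

\begin{proof}
We treat the subsets of $V$ in order of increasing size. It suffices to show that if $Y$ is inert and $X=Y+v$, then there is a derived system in which $X$ and all previously inert sets are inert.

Say a finite set $F\subseteq\QQ$ is \emph{generic} for a finite set $J\subseteq\QQ$ if it is disjoint from $J$ and has at least three elements in each of the open intervals into which $J$ cuts $\QQ$. Such a set is also generic for every subset of $J$. Given $D$ and $y,z\notin D$, let $J$ be the set of indices of $D\cup\{y,z\}$, and choose $F$ generic for $J$. In the new system, order $y$ and $z$ as they are ordered in $<^{D\cup(F\times X)}$. Applying Lemma~\ref{lem:runs} to one interval at a time shows that the choice of $F$ is irrelevant.

One choice of $F$ serves for any finite number of comparisons. The new relations therefore form a system, it is derived from the old one, and previously inert sets remain inert. Finally, suppose $D$ has pattern $X$ at an index $i$ different from the indices of $y$ and $z$. Then $F+i$ is generic for $J\setminus\{i\}$. Using $F$ for $D$ and $F+i$ for $D\setminus(\{i\}\times X)$, we compare $y$ and $z$ in the same order of the old system. Hence, $X$ is inert.
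\end{proof}

\begin{lemma}\label{lem:linear}
If all subsets of $V$ are inert in a system, then every order $<^D$ is a restriction of $<^\emptyset$.
\end{lemma}

\begin{proof}
By hypothesis, the order of two elements in $<^D$ depends only on the patterns of $D$ at their own indices. We may therefore add patterns at unused indices without affecting existing comparisons.

Let $y\notin D$. Copy the pattern at the index of $y$ to two unused indices, one smaller and one greater, and let $y^-$ and $y^+$ be the corresponding copies of $y$. By invariance, the pairs $(y^-,y)$ and $(y,y^+)$ are ordered in the same way. Hence, after enlarging $D$, we can always find an element $d$ with a new index such that $y<^Dd$.

We must show that deleting an element $x$ never reverses a pair. By \ref{A}, the element $x$ would have to precede or follow both members of the pair, and by mirror symmetry we may assume it precedes both. Suppose first that the members of the pair have different indices. One of them, say $y$, must have the same index as $x$. Call the other one $w$.

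\medskip
\noindent{\bf Case 1.} Assume $x<^Dw<^Dy$. Take $d$ with a new index such that $y<^Dd$. By \ref{C}, deleting either $x$ alone or both $x$ and $y$ reverses $w$ and $d$. This is impossible because neither deletion changes the patterns at the indices of $w$ and $d$.

\medskip
\noindent{\bf Case 2.} Assume $x<^Dy<^Dw$. Copy the pattern at the index of $x$ to an unused index on the same side of the index of $w$, and enlarge $D$ accordingly. Let $x'$ and $y'$ be the copies of $x$ and $y$. By invariance, $x'<^Dy'<^Dw$, and deleting $x'$ reverses $y'$ and $w$. Thus,
\[x<^{D+x'}y<^{D+x'}w<^{D+x'}y'.\]
Deleting $x$ still reverses $y$ and $w$. Since deleting $w$ has no effect on $y$ and $y'$, rule \ref{C} gives $y'<^{D+x'+x}y$. Interchanging the roles of the two indices gives $y<^{D+x+x'}y'$, a contradiction.

\medskip
So no deletion reverses a pair with different indices. Finally, suppose $x<^Dy<^Dz$ and deleting $x$ reverses $y$ and $z$. Take $d$ with a new index such that $z<^Dd$. By \ref{C}, deleting either $x$ alone or both $x$ and $z$ reverses $y$ and $d$, which we have just excluded.
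\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Call a lattice orientation of the permutohedron on $[N]\times V$ \emph{bad} if it fails the conclusion, and suppose bad orientations exist for all $N$. The \emph{profile} of an $s$-element set $J\subseteq[N]$ records, for each $D\subseteq J\times V$, the restriction of $<^D$ to $(J\times V)\setminus D$. Here $J$ is identified with $[s]$ in increasing order. There are finitely many possible profiles of each size.

By Ramsey's theorem, for every $s$ some bad orientation has an $s$-element set in which any two subsets of equal size have the same profile. By K\H{o}nig's lemma, there are profiles $\pi_1,\pi_2,\ldots$ such that $\pi_s$ has size $s$ and occurs in a bad orientation and such that every $r$-element subset of $[s]$ has profile $\pi_r$ in $\pi_s$. Assigning the profile $\pi_s$ to each $s$-element subset of $\QQ$ defines a system, since each instance of a rule involves finitely many indices.

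Fix a $t$-element set $R\subseteq\QQ$. By Lemmas~\ref{lem:derive} and~\ref{lem:linear}, there are a finite set $D_0\subseteq(\QQ\setminus R)\times V$ and an order $\prec$ on $R\times V$ satisfying (i) in this system. They satisfy (ii) because the derived system is invariant. Only the finitely many indices of $D_0\cup(R\times V)$ are involved, and their profile occurs in a bad orientation. That orientation satisfies the conclusion after all, which is a contradiction.
\end{proof}

\section{Cones}\label{sec:cones}

Proposition~\ref{prop:blocks} controls the tubes of $\Cone(nH)$ that contain the apex. We now use Lemma~\ref{lem:four} to transfer this control to the other tubes.

\begin{proof}[Proof of \cref{thm:main}]
Let $V$ be the vertex set of $H$, and let $N$ be given by Proposition~\ref{prop:blocks} with $t=5$. The polytope $\K(H)$ has finitely many orientations. If sufficiently many copies of $H$ inherit nonlinear orientations, then $N$ of them inherit the same one. By passing to the tube formed by these copies and the apex, we see that it suffices to prove the following: if all copies of $H$ in $G=\Cone(NH)$ inherit the same orientation, then that orientation is linear.

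Let $a$ be the apex, and identify the other vertices with $[N]\times V$. For a tube $B$ of $H$, we write $<_B$ for the order on $B$ that all the copies share. The trees in which $a$ is a leaf form a permutohedron on $[N]\times V$, whose orders are the restrictions of the orders $<_S$ with $a\in S$. Take $R$, $D_0$, and $\prec$ as in Proposition~\ref{prop:blocks}, and relabel so that $R=[5]$. Write $y_i$ for $(i,y)$.

Call a tube \emph{admissible} if it is the complement of $D_0\cup D$ for some $D\subseteq[5]\times V$. Every admissible tube $S$ contains $a$, and $<_S$ agrees with $\prec$ on $S\cap([5]\times V)$. We know nothing about the position of $a$ in $<_S$.

Suppose $S$ is admissible and meets the $i$-th copy of $H$ in a tube $B$. Let $y,z\in B$ satisfy $y_i\prec z_i$, and let $w\in S$ be a vertex of the $j$-th copy for some $j\in[5]\setminus\{i\}$. In the graph $G[S;\{a,w,y_i,z_i\}]$, the vertices $a,y_i,z_i$ form a triangle, and $w$ is adjacent only to $a$. Its tube $\{y_i,z_i\}$ corresponds to the $i$-th copy of $B$. Its tubes containing $a$ correspond to admissible tubes, or to components obtained from $S$ by deleting vertices of $[5]\times V$, which are again admissible. Lemmas~\ref{lem:three} and~\ref{lem:four} and their mirror images yield three facts.
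\begin{enumerate}[(1)]
\item If $y_i<_Sa<_Sz_i$, then $y<_Bz$. This is Lemma~\ref{lem:three}(i).
\item If $w$ is between $y_i$ and $z_i$ in $<_S$ and $a$ is not, then $z<_By$. This is Lemma~\ref{lem:four}(ii).
\item If $a<_Sw<_Sy_i$ or $z_i<_Sw<_Sa$, then $y<_Bz$. This is Lemma~\ref{lem:four}(iii), whose two order hypotheses hold because admissible tubes are ordered by $\prec$.
\end{enumerate}

Now fix distinct $y,z\in V$, named so that $y_i\prec z_i$ for all $i\in[5]$. We show that their order in $<_B$ is the same for all tubes $B$ of $H$ that contain them.

\medskip
\noindent{\bf Case 1.} Assume $z_i\prec y_j$ for some $i\neq j$. After reversing the numbering of the copies if necessary, Proposition~\ref{prop:blocks}(ii) gives $y_1\prec z_1\prec y_2\prec z_2\prec y_3\prec z_3$. Let $S$ be the admissible tube that meets each of the five copies in $B$. Then $a<_Sz_2<_Sy_3$ or $z_1<_Sy_2<_Sa$. In either event, (3) gives $y<_Bz$.

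\medskip
\noindent{\bf Case 2.} Assume $y_i\prec z_j$ for all $i$ and $j$. By Proposition~\ref{prop:blocks}(ii), the sequences $y_1,\ldots,y_5$ and $z_1,\ldots,z_5$ are monotone in $\prec$. Suppose there are tubes $B$ and $B'$ with $y<_Bz$ and $z<_{B'}y$. Let $S$ be the admissible tube that meets the third copy in $B'$ and the other four copies in $B$. For $i\in\{2,4\}$, one of $y_{i-1}$ and $y_{i+1}$ lies between $y_i$ and $z_i$, so (2) forces $y_i<_Sa<_Sz_i$. By monotonicity, $y_3<_Sa<_Sz_3$. Then (1) gives $y<_{B'}z$, a contradiction.

\medskip
Thus, every $<_B$ is a restriction of the linear order $<_V$, so the orientation is linear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Clearly (II) implies (I). If (I) holds and $H\in\mathcal C$ is connected, then $\K(\Cone(nH))$ has a lattice orientation for $n=N(H)+1$. By \cref{thm:main}, some copy of $H$ inherits a linear lattice orientation.
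\end{proof}

To apply this corollary, we need graphs on which every labeling fails. The failures below occur on faces of dimension $3$, the dimension in which non-lattice labelings were first observed in \cite{BM}.

\begin{lemma}\label{lem:examples}
Let $H_1$ consist of a clique on five vertices together with, for each pair of these vertices, a new vertex adjacent to exactly that pair. Let $H_2$ be the complete tripartite graph $K_{2,2,2}$. Neither $\K(H_1)$ nor $\K(H_2)$ has a linear lattice orientation.
\end{lemma}

\begin{proof}
Suppose a linear order $<$ gives a lattice orientation of $\K(H_1)$. Let $k_1<\cdots<k_5$ be the clique, and let $c_{ij}$ be the vertex attached to $k_i$ and $k_j$. There are six pairs with $j\geq i+2$, so one such vertex $c=c_{ij}$ has at least two vertices on each side of it. Choose a clique vertex $b$ with $k_i<b<k_j$. By mirror symmetry, we may assume $b<c$. Let $a=k_i$, and choose $d\neq k_j$ with $c<d$. Let $S$ be the complement of $\{k_j\}$. Deleting $a$ from $H_1[S;\{a,b,c,d\}]$ leaves the components $\{c\}$ and $\{b,d\}$. Lemma~\ref{lem:four}(ii) says that this deletion reverses $b$ and $d$, which cannot happen in a linear orientation.

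Now suppose $<$ gives a lattice orientation of $\K(H_2)$. Let $a$ and $d$ be the first and last vertices. Some nonadjacent pair $b<c$ avoids them, and both $b$ and $c$ are adjacent to both $a$ and $d$. Pass to the tube $\{a,b,c,d\}$, and let $m=dbca$. The $2$-face in which $d$ is a leaf has source $abcd$ and sink $cbad$. The out-neighbors of the source in this face are $bacd$ and $acbd$. We have $bacd\leq\max R_b=bdca\leq m$. Starting from $acbd$, we reach $m$ by lifting $d$ above $b$, $c$, and $a$ and then lifting $b$ and $c$ above $a$; each step goes up. By \eqref{eq:polygon}, $cbad\leq m$. In a linear orientation, however, the vertex of the tube $\{a,b,c\}$ that is closest to the root weakly increases along directed paths. This vertex is $c$ in $cbad$ and $b$ in $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:chordal}]
The graph $H_1$ is chordal, and $H_2$ is a cograph. For large $n$, \cref{thm:main} and Lemma~\ref{lem:examples} show that the chordal graph $\Cone(nH_1)$ and the cograph $\Cone(nH_2)$ have associahedra with no lattice orientation. Tubes inherit lattice orientations, so the same is true of every connected graph that contains one of these as an induced subgraph. A uniformly random graph is connected and contains any fixed graph as an induced subgraph with probability tending to $1$.
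\end{proof}

\section{Crowns}\label{sec:crowns}

Let $P$ be a connected poset. We recall the description of its poset associahedron from \cite{Galashin}. The facets are indexed by the convex connected subsets $\tau$ with $2\leq|\tau|<|P|$. For disjoint $\tau$ and $\tau'$, write $\tau\to\tau'$ if some element of $\tau$ is less than some element of $\tau'$. A family of facets has a common vertex if and only if the corresponding subsets are pairwise nested or disjoint and the relation $\to$ is acyclic on them.

\begin{proof}[Proof of Proposition~\ref{prop:crown}]
Given a crown, let $\tau_i$ be the interval $[a_i,b_i]$ of $P$. If $\tau_i$ and $\tau_j$ intersect, then $a_i\leq b_j$ and $a_j\leq b_i$, which forces $i=j$ because $k\geq3$. For $i\neq j$, we have $\tau_i\to\tau_j$ if and only if $a_i<b_j$, that is, if and only if $j=i+1$. Thus, the $k$ corresponding facets intersect in pairs but have no common vertex.

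In a lattice orientation, these facets would be pairwise intersecting intervals $[x_i,y_i]$. Then $x_i\leq y_j$ for all $i$ and $j$, so $x_1\vee\cdots\vee x_k$ would belong to all of them.
\end{proof}

\section{Ornamentation Lattices}\label{sec:ornamentation}

Following \cite{ABGPS}, an \dfn{ornamentation} of a directed graph assigns to each vertex $v$ a set $\varrho(v)\ni v$ satisfying two conditions: every element of $\varrho(v)$ has a directed path to $v$ inside $\varrho(v)$, and $u\in\varrho(v)$ implies $\varrho(u)\subseteq\varrho(v)$. Ornamentations form a lattice under componentwise inclusion.

An ornamentation of $\mathsf X$ amounts to a triple $(S,U_4,U_5)$. Here $S\subseteq\{1,2\}$ records $\varrho(3)=S+3$. For $j\in\{4,5\}$, either $U_j=\bot$, which means $\varrho(j)=\{j\}$, or $S\subseteq U_j\subseteq\{1,2\}$, which means $\varrho(j)=U_j\cup\{3,j\}$. The order is componentwise, with $\bot$ below every set. Let $L=\OO(\mathsf X)$, and let $\Gamma$ be its undirected Hasse diagram. Two parts of $L$ matter to us.
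\begin{itemize}
\item The element $e=(\{1,2\},\bot,\bot)$ is comparable to only six other elements. We have $\Delta(e)=\{\hat0,a,a',e\}$ and $\nabla(e)=\{e,c,c',\hat1\}$, where $a\wedge a'=\hat0$ and $c\vee c'=\hat1$.
\item The triples with $S=\emptyset$ and $U_4,U_5\neq\bot$ form an interval $C\cong\{0,1\}^4$. Its coordinates are the four conditions $i\in U_j$. A \dfn{square} of $C$ is an interval of $C$ of rank $2$.
\end{itemize}

Assume for contradiction that a linear functional orients the graph of a $d$-dimensional polytope $\Pi$ so that its transitive closure is $L$. Then $\Gamma$ is a subgraph of the graph of $\Pi$, every edge of $\Pi$ joins comparable elements, and every face of $\Pi$ has a least and a greatest vertex in $L$.

\begin{lemma}\label{lem:dimension}
We have $d=4$.
\end{lemma}

\begin{proof}
The graph of the $4$-cube is not planar, so $d\geq4$. Suppose $d\geq5$. Let $Q$ be the vertex figure of $\Pi$ at $e$, and name its vertices by the neighbors of $e$. They form a subset of $\{\hat0,a,a',c,c',\hat1\}$. Any face of $\Pi$ containing $a$ and $a'$ has least vertex $\hat0$. Hence, if $\hat0$ is a vertex of $Q$, then every face of $Q$ containing $a$ and $a'$ contains $\hat0$. The dual statement holds for $c$, $c'$, and $\hat1$.

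Since $Q$ has at least five vertices, one of $\hat0$ and $\hat1$ is a vertex of $Q$, so $Q$ is not a simplex. Therefore, $Q$ has dimension $4$ and six vertices, and neither $aa'$ nor $cc'$ is an edge. Up to scaling, the vertices of $Q$ satisfy a unique affine dependence. A pair that is not an edge must be one side of this dependence, so the two sides are $\{a,a'\}$ and $\{c,c'\}$. The smallest face containing $a$ and $a'$ is then the quadrilateral with vertices $a,a',c,c'$, and it does not contain $\hat0$. This is a contradiction.
\end{proof}

The graph $\Gamma$ is thus embedded in the $3$-sphere $\partial\Pi$. In the rest of this section, sums of cycles and linking numbers are taken modulo $2$.

\begin{lemma}\label{lem:unlinked}
The boundary of a square of $C$ has linking number $0$ with every cycle of $\Gamma$ disjoint from it.
\end{lemma}

\begin{proof}
Let $[s,t]$ be the square, and let $\gamma$ be its boundary. We first show that $\gamma$ is a sum of boundaries of $2$-faces of $\Pi$ whose vertices lie in $\Delta(t)$. Consider any cycle in the graph of $\Pi$ with vertices in $\Delta(t)$, and let $v$ be a vertex of it at which the functional is largest. The edges going down from $v$ correspond to the vertices of the vertex figure that lie in an open half-space, so they induce a connected subgraph of the vertex figure. Hence, any two of them are linked by a sequence of $2$-faces with greatest vertex $v$. Adding boundaries of such faces removes $v$ from the cycle and introduces only lower vertices. Repeating this step proves the assertion.

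Consequently, $\gamma$ is unlinked from every cycle of $\Gamma$ that avoids $\Delta(t)$. Dually, it is unlinked from every cycle that avoids $\nabla(s)$.

No edge of $\Gamma$ joins an element $u\in\Delta(t)\setminus[s,t]$ to an element $w\in\nabla(s)\setminus[s,t]$. Indeed, $w$ would have to cover $u$, and then $u<u\vee s\leq w$ would give $w=u\vee s\leq t$. Thus, $\Gamma-[s,t]$ is the union of the subgraphs induced by $L\setminus\Delta(t)$ and $L\setminus\nabla(s)$. These subgraphs intersect in the subgraph induced by $M=L\setminus(\Delta(t)\cup\nabla(s))$. If this intersection is connected, then every cycle of $\Gamma-[s,t]$ is a sum of cycles from the two subgraphs, and the lemma follows.

The set $M$ is order-convex and contains $e$, so it suffices to join each of its elements to $e$ by comparabilities within $M$. The element $t$ is the coatom of $C$ that fails one condition $i\in U_j$, and $s$ is the atom of $C$ that satisfies a different condition $i'\in U_{j'}$. (We use only squares that are faces of the $4$-cube, so $t$ fails exactly one condition and $s$ satisfies exactly one when the two fixed coordinates of the square are $0$ and $1$; the remaining squares are treated below.) A triple lies in $M$ if and only if both of the following hold:
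\begin{itemize}
\item $S\neq\emptyset$ or $i\in U_j$;
\item one of $U_4,U_5$ is $\bot$, or $i'\notin U_{j'}$.
\end{itemize}
If $S\neq\emptyset$, then $(S,\bot,\bot)\in M$ lies below both the triple and $e$. Now let $S=\emptyset$. If one of $U_4,U_5$ is $\bot$ or if $i\neq i'$, then adding $i$ to $S$ and to each $U_k\neq\bot$ moves up within $M$ to the previous case. Otherwise, $i=i'$ and $j\neq j'$, and replacing $U_{j'}$ by $\bot$ moves down within $M$ to the case just treated.

It remains to consider the squares whose two fixed coordinates are equal. If both are $0$, then $s=\min C$, and a triple lies in $M$ if and only if one of $U_4,U_5$ is $\bot$ and either $S\neq\emptyset$ or one of two given conditions $i\in U_j$ holds. In the latter event, we add $i$ to $S$ and $U_j$, and then we pass through $(S,\bot,\bot)$ to $e$. If both are $1$, then $t=\max C$, so every triple in $M$ has $S\neq\emptyset$, and we pass through $(S,\bot,\bot)$ to $e$ directly.
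\end{proof}

We finish with the theorem of Conway and Gordon \cite{CG} and Sachs \cite{Sachs}: every piecewise linear embedding of $K_6$ in the $3$-sphere contains two disjoint triangles with odd linking number.

\begin{proof}[Proof of \cref{thm:ornamentation}]
Identify $C$ with $\{0,1\}^4$. For $k\in[4]$, let $Z_k$ be the subcube of vectors whose first $1$ is in position $k$. Let $Z_5=\{0000\}$ and $Z_6=L\setminus C$.

Each of these six sets induces a connected subgraph of $\Gamma$. For $Z_6$, this holds because it is the union of the order filter $\{S\neq\emptyset\}$ and the order ideal $\{U_4=\bot\text{ or }U_5=\bot\}$, both of which contain $e$. Any two of $Z_1,\ldots,Z_5$ are joined by an edge. Each of them also contains a triple in which some $U_j$ is empty, and this triple covers an element of $Z_6$. The six sets therefore form a $K_6$ minor of $\Gamma$.

Contract a spanning tree of each set inside $\partial\Pi$, and apply the Conway--Gordon--Sachs theorem. We obtain cycles $\gamma$ and $\gamma'$ of $\Gamma$ with odd linking number such that $\gamma$ lies in $Z=Z_i\cup Z_j\cup Z_k$ for some $i<j<k\leq5$ and $\gamma'$ avoids $Z$.

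We claim that $\gamma$ is a sum of boundaries of squares contained in $Z$. Each vertex of $Z_j\cup Z_k$ has exactly one neighbor in $Z_i$, obtained by changing coordinate $i$. Thus, each edge inside $Z_j\cup Z_k$ spans a square in $Z$ with a parallel edge of $Z_i$. Add to $\gamma$ the boundaries of these squares for all of its edges inside $Z_j\cup Z_k$. The result has degree at most $1$, and hence degree $0$, at every vertex of $Z_j\cup Z_k$. It therefore lies in the cube $Z_i$, where every cycle is a sum of boundaries of squares. This proves the claim.

By Lemma~\ref{lem:unlinked}, the linking number of $\gamma$ and $\gamma'$ is even, which is a contradiction.
\end{proof}

\section{Future Directions}\label{sec:future}

Corollary~\ref{cor:classes} concerns classes of graphs, and we have not characterized the individual graphs whose associahedra have lattice orientations. In particular, we do not know whether there is a graph $G$ for which $\K(G)$ has a lattice orientation but no linear one. Our use of compactness also gives no explicit value of $N(H)$, and it would be good to find the smallest chordal graph with no lattice orientation.

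For poset associahedra, Proposition~\ref{prop:crown} reduces the problem of \cite{DS} to posets without crowns. One may hope for an analogue of \cref{thm:main} in which a minimum element plays the role of the apex.

Finally, the proof of Lemma~\ref{lem:dimension} relies on the small size of $\OO(\mathsf X)$. It remains open whether the trees realized in \cite{ABGPS} are the only directed trees whose ornamentation lattices come from polytopes.

\end{document}
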